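\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\rM}{{\mathrm M}}
\newcommand{\rR}{{\mathrm R}}
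\newcommand{\rV}{{\mathrm V}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Schur indices and orders of vanishing]{Schur indices and orders of vanishing in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the central order of vanishing of the $L$-function of an abelian variety over a global function field, twisted by an irreducible Artin representation, is divisible by the Schur index of the representation. This is predicted by the conjecture of Birch and Swinnerton-Dyer, and the proof makes no assumption on the Tate--Shafarevich group. We also prove that the representation of a finite group on the generalized Tate classes of a smooth proper variety over a finite field is defined over $\Q$.
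\end{abstract}

\maketitle

\section{Introduction}

\subsection{The prediction and earlier work}
Let $A$ be an abelian variety over a global field $K$, let $F/K$ be a finite Galois extension with group $G$, and let $\tau$ be an irreducible complex representation of $G$. The conjecture of Birch and Swinnerton-Dyer for Artin twists asserts that
\begin{equation}\label{eq:BSD}
\ord_{s=1}L(A,\tau,s)=\langle \tau, A(F)\otimes\C\rangle,
\end{equation}
see \cite[p.~127]{Roh90}. The right hand side is the multiplicity of $\tau$ in a representation defined over $\Q$, so it is a multiple of the Schur index $m(\tau)$. The conjecture therefore predicts a statement in which rational points no longer appear:
\begin{equation}\label{eq:div}
m(\tau) \ \text{ divides } \ \ord_{s=1}L(A,\tau,s).
\end{equation}

Over number fields, Rohrlich \cite{Roh96} and Sabitova \cite{Sab07} showed for many self-dual $\tau$ that the root number agrees with \eqref{eq:div}. A root number only detects parity, while $m(\tau)$ can be arbitrarily large, and $\tau$ is never self-dual if $m(\tau)>2$. Bisatt and Dokchitser state \eqref{eq:div} in general in \cite[Thm.~2.5]{BD18}, again over number fields. They deduce from it that certain $L$-functions of irreducible Galois representations should have no simple central zero. Their main question is whether such behaviour, of $L$-functions or of Selmer groups, can be explained without conjectures.

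Over function fields \eqref{eq:BSD} is open as well. By the work of Kato and Trihan \cite{KT03} it holds if the Tate--Shafarevich group of $A/F$ is finite. Without this assumption one knows the inequality $\geq$, the Galois equivariance of $L(A,\tau,s)$ in $\tau$, see \cite{Ang24}, and the parity theorems for Frobenius eigenvalues of Suh \cite{Suh12} and of Sun and Zheng \cite{SZ16}.

\subsection{The divisibility theorem}
In this note we prove \eqref{eq:div} over all global function fields. There is no condition on the characteristic, on the reduction of $A$ or on the ramification of $F/K$. We write $\End^0(A)=\End_K(A)\otimes\Q$.

\begin{thmABC}[Main result, see Theorem~\ref{thm:AV} and Corollary~\ref{cor:AV}]\label{thmA}
Let $A$ be an abelian variety over a global function field $K$, and let $F/K$ be a finite Galois extension with group $G$. There is a finitely generated module $M$ over $\End^0(A)\otimes\Q[G]$ which contains $A(F)\otimes\Q$ and satisfies
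\[
\ord_{s=1}L(A,\tau,s)=\langle\tau,M\otimes\C\rangle
\]
for all irreducible representations $\tau$ of $G$. In particular:
\begin{enumerate}[label=(\roman*)]
\item the Schur index $m(\tau)$ divides $\ord_{s=1}L(A,\tau,s)$;
\item if $A$ is simple, then $\dim_\Q\End^0(A)$ divides $\ord_{s=1}L(A,s)$.
\end{enumerate}
\end{thmABC}

We prove this for all infinite finitely generated fields of characteristic $p$. Part (i) also holds for the $L$-function of $\rH^{2r-1}$ of a smooth projective variety over $K$ at $s=r$, where it is predicted by the conjecture of Beilinson and Bloch, see Corollary~\ref{cor:BB}.

\smallskip

Tate's conjecture makes a similar prediction. For a smooth proper variety $X$ over a finite field $k$, let
\[
T^r_\ell(X)\subseteq \rH^{2r}(X_{\bar k},\Q_\ell(r))
\]
be the generalized eigenspace of Frobenius for the eigenvalue $1$. The strong form of the conjecture says that the cycles modulo numerical equivalence form a $\Q$-structure on $T^r_\ell(X)$. The existence of a good $\Q$-structure is a problem of its own, studied by Milne in \cite{Mil09}. We show that finite groups of automorphisms never obstruct it.

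\begin{thmABC}[see Theorem~\ref{thm:Tate}]\label{thmB}
Let a finite group $G$ act on a smooth proper variety $X$ over a finite field of characteristic $p$. For every $r$ there is a $\Q[G]$-module $T^r$ such that $T^r\otimes\Q_\ell\simeq T^r_\ell(X)$ as representations of $G$ for all $\ell\neq p$.
\end{thmABC}

The whole cohomology does not have this property. Esnault, Srinivas and Stix show in \cite[\S4]{ESS23} that for $p\geq5$ the automorphism group of the curve $y^2=x^p-x$ acts on $\rH^1$ through an absolutely irreducible representation of Schur index $2$. Both facts are governed by one relation, which holds for every Frobenius eigenvalue.

Let $B$ be a semisimple $\Q$-algebra with a positive involution, acting on a compatible system $\sF$ of $\ell$-adic and $p$-adic coefficients as in Definition~\ref{defn:system}. An irreducible character $\psi$ of $B$ has a Brauer class $[\psi]$, of order $m(\psi)$. A Weil number $\alpha$ has a Brauer class $\beta(\alpha)$, given by the local invariants of Honda--Tate theory. Let $n(\psi,\alpha)$ be the virtual multiplicity of $\psi$ in the generalized $\alpha$-eigenspace of the cohomology of $\sF$ with compact supports.

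\begin{thmABC}[see Theorem~\ref{thm:general}]\label{thmC}
In the Brauer group of the number field $\Q(\psi,\alpha)$ one has
\[
n(\psi,\alpha)\cdot\big([\psi]+\beta(\alpha)\big)=0 .
\]
\end{thmABC}

Let us point out two limits of these results. They say nothing about number fields, where the question of \cite{BD18} remains open. Moreover they concern generalized eigenspaces, which is what $L$-functions measure. A Selmer group corresponds to a true eigenspace, and its rationality follows from Theorem~\ref{thmA} only when Frobenius is semisimple at that eigenvalue.

\subsection{Outline}
By the Hasse principle for Brauer groups, Theorem~\ref{thmC} can be checked one place at a time. The trace formula shows that every realization of $\sF$ computes the same integer $n(\psi,\alpha)$, see Proposition~\ref{prop:mult}. So we may choose the realization according to the place.

Above $\ell\neq p$ we use that $\ell$-adic cohomology is defined over $\Q_\ell$. This way of bounding Schur indices goes back to Serre \cite{Ser60}, and Lusztig \cite{Lus02} combines it with the Hasse principle for unipotent representations. Above $p$ we use the semilinear Frobenius of rigid cohomology, by the computation familiar from Honda--Tate theory, see \cite{Tat71} and \cite[\S3]{Kot92}. At a real place we have no cohomology theory to use. Instead, positivity of the involution translates the local invariant into the sign of an $\ell$-adic pairing, and the parity theorem of \cite{SZ16} applies. These three steps make up Section~\ref{sec:local}. As $\beta(q^r)=0$, Theorems~\ref{thmA} and~\ref{thmB} follow in Section~\ref{sec:appl} by an argument on weights. The facts we need on semisimple algebras are in Appendix~\ref{app}.

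\section{Compatible systems with an action of an algebra}

\subsection{Polarized systems}
Let $k=\F_q$ with $q=p^a$, let $k_e\subset\bar k$ be its extension of degree $e$, and put $\Q_q=W(k)[1/p]$. We denote by $\Qb$ the algebraic closure of $\Q$ in $\C$. A \textbf{Weil number of weight} $j\in\Z$ is an element of $\Qb$ all of whose conjugates have absolute value $q^{j/2}$. A pairing is called $1$-symmetric if it is symmetric, and $(-1)$-symmetric if it is alternating.

Let $U$ be a smooth affine $k$-scheme of finite type. By an overconvergent $F$-isocrystal on $U$ we mean one over $\Q_q$, with a Frobenius structure $\varphi$ for the $p$-th power Frobenius. For $x\in U(k_e)$ we denote by $\Phi_x$ the geometric Frobenius on the stalk at $x$ of a lisse sheaf, and also the linear operator $\varphi^{ae}$ on the fibre at $x$ of an $F$-isocrystal.

Let $B$ be a finite dimensional semisimple $\Q$-algebra with an involution $*$ which is \textbf{positive}, i.e., $\tr_{B/\Q}(bb^*)>0$ for all $b\neq0$.

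\begin{defn}\label{defn:system}
A \textbf{polarized $B$-system of weight $w\in\Z$} on $U$ is a family $\sF=(\sF_\ell)$ indexed by all primes $\ell$. Here $\sF_\ell$ is a lisse $\Q_\ell$-sheaf for $\ell\neq p$, and $\sF_p$ is an overconvergent $F$-isocrystal. Each $\sF_\ell$ carries a left action of $B$, and we require the following.
\begin{enumerate}[label=(\roman*)]
\item\label{it:comp} For all $e\geq1$, $x\in U(k_e)$ and $b\in B$, the trace of $b\Phi_x$ on $\sF_{\ell,x}$ is a rational number which is the same for all primes $\ell$, including $p$.
\item\label{it:pol} For some $\ell\neq p$, the sheaf $\sF_\ell$ is pure of weight $w$ and has a perfect $(-1)^w$-symmetric pairing
\[
\sF_\ell\otimes\sF_\ell\to\Q_\ell(-w)
\]
for which $b^*$ is adjoint to $b$, for all $b\in B$.
\end{enumerate}
\end{defn}

By \ref{it:comp}, the sheaf $\sF_\ell$ is then pure of weight $w$ for every $\ell\neq p$.

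\begin{rmk}\label{rmk:tensor}
The tensor product of two positive involutions is positive, because its trace form is the tensor product of two positive definite forms. Hence the tensor product of a polarized $B$-system of weight $w$ and a polarized $B'$-system of weight $w'$ is a polarized $B\otimes B'$-system of weight $w+w'$.
\end{rmk}

\subsection{Systems of geometric origin}
Let $f\colon\sX\to U$ be smooth and projective. Ogus constructs in \cite[\S3]{Ogu84} a convergent $F$-isocrystal on $U$ whose fibres are the rational crystalline cohomology groups in degree $w$ of the fibres of $f$. It comes from an overconvergent $F$-isocrystal by \cite[Cor.~5.4]{Laz16}. The $U$-endomorphisms of $\sX$ act on the latter, since the functor from overconvergent to convergent $F$-isocrystals is fully faithful \cite{Ked04}. We write $\rR^wf$ for the family formed by this object and the sheaves $\rR^wf_*\Q_\ell$.

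\begin{ex}\label{ex:Artin}
Let $\pi\colon Y\to U$ be finite \'etale, and let a finite group $G$ act on $Y$ over $U$. Take $B=\Q[G]$ with $g^*=g^{-1}$, and let $g$ act on $\rR^0\pi$ by pullback along $g^{-1}$. In every realization, the trace of $g\Phi_x$ is the number of geometric points of $Y_x$ on which $g$ and the Frobenius endomorphism agree. The standard form on a permutation representation gives \ref{it:pol}. So $\rR^0\pi$ is a polarized $\Q[G]$-system of weight $0$.
\end{ex}

\begin{ex}\label{ex:coh}
Let $f$ be smooth and projective with geometrically connected fibres. Then $\rR^wf$ is a polarized $\Q$-system of weight $w$. Condition \ref{it:comp} is \cite[Thm.~1]{KM74}. Condition \ref{it:pol} follows from purity, Poincar\'e duality and the hard Lefschetz theorem \cite[3.3.9, 4.1.1]{Del80}.
\end{ex}

\begin{ex}\label{ex:AV}
Let $U$ be connected, let $A/U$ be a polarized abelian scheme, and let $f\colon A^\vee\to U$ be its dual. Take $B=\End^0(A)$ with the Rosati involution, which is positive \cite[\S21]{Mum70}. An endomorphism $b$ of $A$ acts on $\rR^1f$ by pullback along $b^\vee$. For $\ell\neq p$ there is a $B$-linear isomorphism with the twisted rational Tate module
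\[
\rR^1f_*\Q_\ell\simeq \rV_\ell(A)(-1),
\]
and the Weil pairing gives \ref{it:pol}. The operator $b\Phi_x$ is induced by an endomorphism of $A^\vee_x$. Its trace is thus the same integer on $\ell$-adic and on crystalline $\rH^1$, see \cite[Thm.~2]{KM74}. So $\rR^1f$ is a polarized $\End^0(A)$-system of weight $1$.
\end{ex}

\section{Multiplicities and Brauer classes}

In this section and the next, $\sF$ is a polarized $B$-system of weight $w$ on $U$. We use the notation $\Irr(B)$, $S_\psi$, $B_\psi$ and $[\psi]$ of Appendix~\ref{app}.

\subsection{The multiplicities}
Put
\[
\rH^i_\ell=\rH^i_c(U_{\bar k},\sF_\ell)\quad\text{for }\ell\neq p,\qquad
\rH^i_p=\rH^i_{c,\mathrm{rig}}(U/\Q_q,\sF_p).
\]
These spaces have finite dimension over $\Q_\ell$, resp.\ over $\Q_q$, see \cite{Ked06} for $\ell=p$. They carry a linear Frobenius $\Phi$ which commutes with $B$. On $\rH^i_p$ we have $\Phi=\varphi^a$ for a semilinear operator $\varphi$, which also commutes with $B$. For $b\in B$ and $e\geq1$ we set
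\[
t(b,e)=\sum_{x\in U(k_e)}\tr(b\Phi_x\mid\sF_{\ell,x})\in\Q .
\]
This number does not depend on $\ell$.

\begin{lem}\label{lem:trace}
For every prime $\ell$ we have $t(b,e)=\sum_i(-1)^i\tr(b\Phi^e\mid\rH^i_\ell)$.
\end{lem}
\begin{proof}
Let $\sO\subset B$ be an order. Both sides are linear in $b$, and $1+\ell\sO$ spans $B$. So we may assume $b\in1+\ell\sO$. Then $b$ is invertible in $B$ and lies in the profinite group $(\sO\otimes\Z_\ell)^\times$. We pull $\sF_\ell$ back to $U\otimes_kk_e$ and compose its $q^e$-Frobenius structure with $b$. The result is a lisse $\Q_\ell$-sheaf, resp.\ an overconvergent isocrystal with $q^e$-Frobenius structure. The claim is the trace formula for this object, which is due to Grothendieck for $\ell\neq p$ and to \'Etesse and Le Stum \cite[Thm.~6.3]{ELS93} for $\ell=p$.
\end{proof}

Choose a prime $\ell$ and an embedding $\Qb\to\Qb_\ell$. If $\ell=p$, choose also an embedding $\Q_q\to\Qb_p$. For $\psi\in\Irr(B)$ and $\alpha\in\Qb_\ell^\times$, let $n^i_\ell(\psi,\alpha)$ be the multiplicity of $S_\psi$ in the generalized $\alpha$-eigenspace of $\Phi$ on $\rH^i_\ell\otimes\Qb_\ell$.

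\begin{prop}\label{prop:mult}
For $\psi\in\Irr(B)$ and $\alpha\in\Qb^\times$, the integer
\[
n(\psi,\alpha)=\sum_i(-1)^in^i_\ell(\psi,\alpha)
\]
is independent of $\ell$ and of the embeddings. It is zero unless $\alpha$ is a Weil number, and $n(\sigma\psi,\sigma\alpha)=n(\psi,\alpha)$ for all $\sigma\in\Gal(\Qb/\Q)$.
\end{prop}
\begin{proof}
On the generalized $\alpha$-eigenspace, $\Phi-\alpha$ is nilpotent and commutes with $B$. So Lemma~\ref{lem:trace} reads
\begin{equation}\label{eq:expansion}
t(b,e)=\sum_{\psi,\alpha}\Big(\sum_i(-1)^in^i_\ell(\psi,\alpha)\Big)\psi(b)\,\alpha^e .
\end{equation}
Take first some $\ell\neq p$. All eigenvalues of $\Phi$ on $\rH^i_\ell$ are Weil numbers by \cite[3.3.1]{Del80}, so \eqref{eq:expansion} is an identity in $\Qb$. We can map this identity to any $\Qb_{\ell'}$ by any embedding, and compare it with \eqref{eq:expansion} for $\ell'$.

Over any field containing $\Qb$, the functions $(b,e)\mapsto\psi(b)\alpha^e$ with $\alpha\neq0$ are linearly independent. Indeed, the characters $\psi$ are linearly independent, and so are the sequences $(\alpha^e)_{e\geq1}$. Hence the coefficients of the two expansions agree. Galois invariance follows in the same way, because $t(b,e)$ is rational.
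\end{proof}

\subsection{The class of a Weil number}
Let $\alpha$ be a Weil number of weight $j$, and let $E$ be a number field containing $\alpha$. We define $\beta(\alpha)\in\Br(E)$ by its local invariants in $\Q/\Z$:
\begin{equation}\label{eq:beta}
\inv_v\beta(\alpha)=
\begin{cases}
\dfrac{v(\alpha)}{v(q)}\,[E_v:\Q_p] & \text{if } v\mid p,\\[2mm]
j/2 & \text{if } v \text{ is real},\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Such a class exists. Since $|N_{E/\Q}(\alpha)|=q^{j[E:\Q]/2}$, the invariants above $p$ add up to $j[E:\Q]/2$. The number of real places has the parity of $[E:\Q]$, so the total sum is an integer. The class is compatible with enlarging $E$. It is the class of the endomorphism algebra which Tate's conjecture assigns to the simple motive with Frobenius $\alpha$, see \cite[\S2]{Mil94}.

\begin{thm}\label{thm:general}
Let $\psi\in\Irr(B)$, let $\alpha$ be a Weil number, and put $E=\Q(\psi,\alpha)$. Then
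\[
n(\psi,\alpha)\cdot\big([\psi]+\beta(\alpha)\big)=0\quad\text{in }\Br(E).
\]
\end{thm}

The proof is given in Section~\ref{sec:local}. We record the case which is used in the applications.

\begin{cor}\label{cor:rational}
For every $r\in\Z$, the function $\sum_\psi n(\psi,q^r)\,\psi$ is the character of a virtual $B$-module over $\Q$.
\end{cor}
\begin{proof}
We have $\beta(q^r)=0$ and $\Q(\psi,q^r)=\Q(\psi)$. So $n(\psi,q^r)$ kills $[\psi]$. It is Galois invariant in $\psi$ by Proposition~\ref{prop:mult}, and Lemma~\ref{lem:descent} applies.
\end{proof}

\section{The local invariants}\label{sec:local}

We keep the notation of Theorem~\ref{thm:general} and fix a place $v$ of $E$. We put
\[
C=B_\psi\otimes_{\Q(\psi)}E_v,\qquad \delta=\dim S_\psi .
\]
Thus $C$ is a central simple $E_v$-algebra of degree $\delta$ and invariant $\inv_v[\psi]$. It is the factor of $B\otimes_\Q E_v$ cut out by the central idempotent $e_\psi$. If $v$ lies above a prime $\ell$, we compute the multiplicities $n^i_\ell$ with an embedding $\Qb\to\Qb_\ell$ which induces $v$.

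\subsection{Places prime to \texorpdfstring{$p$}{p}}

\begin{prop}\label{prop:ell}
If $v$ lies above $\ell\neq p$, then $n^i_\ell(\psi,\alpha)\cdot\inv_v[\psi]=0$ for all $i$.
\end{prop}
\begin{proof}
The generalized $\alpha$-eigenspace of $\Phi$ on $e_\psi(\rH^i_\ell\otimes_{\Q_\ell}E_v)$ is a $C$-module of dimension $n^i_\ell(\psi,\alpha)\,\delta$ over $E_v$. Now apply Lemma~\ref{lem:csa}.
\end{proof}

\subsection{Places above \texorpdfstring{$p$}{p}}
We use the Dieudonn\'e--Manin classification. The category of isocrystals over $\bar k$ is semisimple, with one simple object $N_\lambda$ for each slope $\lambda\in\Q$. The dimension $h$ of $N_\lambda$ is the denominator of $\lambda$, and $\Delta_\lambda=\End(N_\lambda)$ is the central division algebra over $\Q_p$ of degree $h$ and invariant $-\lambda$.

\begin{prop}\label{prop:p}
If $v$ lies above $p$, then $n^i_p(\psi,\alpha)\cdot\inv_v\big([\psi]+\beta(\alpha)\big)=0$ for all $i$.
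\end{prop}
\begin{proof}
Write $n=n^i_p(\psi,\alpha)$ and $\lambda=v(\alpha)/v(q)$. Let $N$ be the generalized $\alpha$-eigenspace of $\Phi$ on $e_\psi(\rH^i_p\otimes_{\Q_p}E_v)$. It is stable under $\Q_q$, $\varphi$ and $C$, and $\varphi$ is bijective on it because $\alpha\neq0$. So $N$ is an isocrystal over $k$ with an action of $C$.

The space $N\otimes_{E_v}\Qb_p$ is the direct sum of $a$ pieces, indexed by the embeddings $\Q_q\to\Qb_p$, and $\varphi$ permutes them cyclically. The piece for the chosen embedding has dimension $n\delta$. Hence $\dim_{E_v}N=an\delta$, that is
\[
\dim_{\Q_q}N=n\delta\,[E_v:\Q_p].
\]
The $\Q_q$-linear operator $\Phi=\varphi^a$ on $N$ is killed by a power of the minimal polynomial of $\alpha$ over $\Q_p$. So $\lambda$ is the only slope of $N$, and the base change $N_{\bar k}$ is a sum of $n\delta[E_v:\Q_p]/h$ copies of $N_\lambda$. As $\dim_{\Q_p}\Delta_\lambda=h^2$, we get
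\[
\dim_{E_v}\Hom(N_\lambda,N_{\bar k})=n\delta h .
\]
This space is a left module over $C\otimes_{\Q_p}\Delta_\lambda^{\mathrm{op}}$, which is a central simple $E_v$-algebra of degree $\delta h$ and invariant $\inv_v[\psi]+\lambda[E_v:\Q_p]$. The claim follows from Lemma~\ref{lem:csa} and \eqref{eq:beta}.
\end{proof}

\subsection{Real places}
Let $X$ be of finite type over $k$, with dualizing complex $K_X$. Sun and Zheng consider, in the Grothendieck group of constructible $\Qb_\ell$-sheaves on $X$, the subgroup $\mathrm K_{\mathrm{orth}}(X)$ generated by the pure perverse sheaves $P$, of any weight $i$, which have a perfect $(-1)^i$-symmetric pairing $P\otimes P\to K_X(-i)$. They prove in \cite[Thm.~1.9]{SZ16} that the six operations preserve $\mathrm K_{\mathrm{orth}}$. We need the following consequence, which is the analogue with coefficients of \cite[Cor.~1.10]{SZ16}.

\begin{lem}\label{lem:parity}
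Let $\sG$ be a lisse $\Qb_\ell$-sheaf on $U$, pure of weight $w$, with a perfect $\varepsilon(-1)^w$-symmetric pairing to $\Qb_\ell(-w)$, where $\varepsilon=\pm1$. Let $\alpha^2=q^j$ with $\varepsilon(-1)^j=-1$. Then the multiplicity of $\alpha$ in $\sum_i(-1)^i[\rH^i_c(U_{\bar k},\sG)]$ is even.
\end{lem}
\begin{proof}
If $\varepsilon=-1$, we twist $\sG$ by the character of $\Gal(\bar k/k)$ which sends the geometric Frobenius to $\sqrt q$. This raises $w$ and $j$ by $1$ and preserves the sign of the pairing. So we may assume that $\varepsilon=1$ and that $j$ is odd. We may also assume that $U$ is connected, of dimension $d$.

The perverse sheaf $\sG[d]$ is pure of weight $w+d$, and its pairing to $K_U(-w-d)$ is $(-1)^{w+d}$-symmetric. So the class of $\sG$ lies in $\mathrm K_{\mathrm{orth}}(U)$. Therefore the class of $\rR\Gamma_c(U_{\bar k},\sG)$ is an integral combination of pure Frobenius modules $V$, of various weights $i$, each with a perfect $(-1)^i$-symmetric pairing to $\Qb_\ell(-i)$. The eigenvalue $\alpha$ can occur in $V$ only if $i=j$, and then the pairing is alternating. It is perfect on the generalized $\alpha$-eigenspace because $q^j/\alpha=\alpha$. This eigenspace thus has even dimension.
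\end{proof}

\begin{rmk}
For Theorem~\ref{thmA} we only need the case where $U$ is a curve and $j=w+1$. Let $\iota$ be the inclusion of $U$ in its smooth compactification $\bar U$. In this case only $\rH^1(\bar U_{\bar k},\iota_*\sG)$ contributes to the multiplicity of $\alpha$, and the lemma follows directly from Poincar\'e duality on that group.
\end{rmk}

\begin{prop}\label{prop:real}
If $v$ is real, then $n(\psi,\alpha)\cdot\inv_v\big([\psi]+\beta(\alpha)\big)=0$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:mult} we may replace $(\psi,\alpha)$ by a conjugate, so that $v$ is given by the inclusion $E\subset\R$. Then $\psi$ has real values and $\alpha^2=q^j$, where $j$ is the weight of $\alpha$. Put $\varepsilon=1$ if $C$ is a matrix algebra over $\R$, and $\varepsilon=-1$ otherwise. By \eqref{eq:beta}, the invariant of $[\psi]+\beta(\alpha)$ at $v$ is $0$ if $\varepsilon(-1)^j=1$, and $1/2$ if $\varepsilon(-1)^j=-1$. We have to show that $n(\psi,\alpha)$ is even in the second case.

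Take $\ell$ as in Definition~\ref{defn:system}\ref{it:pol}, choose an embedding $\Qb\to\Qb_\ell$, and put
\[
\sG=\Hom_{B\otimes\Qb}(S_\psi,\sF_\ell\otimes\Qb_\ell).
\]
This lisse sheaf is pure of weight $w$. As $B$ is semisimple, $n^i_\ell(\psi,\alpha)$ is the multiplicity of $\alpha$ in $\rH^i_c(U_{\bar k},\sG)$. By Lemma~\ref{lem:sign}, the pairing on $\sF_\ell$ induces a perfect $\varepsilon(-1)^w$-symmetric pairing $\sG\otimes\sG\to\Qb_\ell(-w)$. Now Lemma~\ref{lem:parity} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:mult}, we may compute $n(\psi,\alpha)$ with any prime and any embedding. So Propositions~\ref{prop:ell}, \ref{prop:p} and~\ref{prop:real} show that all local invariants of $n(\psi,\alpha)([\psi]+\beta(\alpha))$ vanish. By the theorem of Albert, Brauer, Hasse and Noether, the class is zero.
\end{proof}

\section{Tate classes and analytic ranks}\label{sec:appl}

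For a space $V$ with Frobenius $\Phi$ we write $V^{(\alpha)}$ for the generalized $\alpha$-eigenspace.

\subsection{Rationality of Tate classes}

\begin{thm}\label{thm:Tate}
Let a finite group $G$ act on a separated $k$-scheme $X$ of finite type, and let $r\in\Z$. There is a virtual $\Q[G]$-module $T^r$ such that, for all $\ell\neq p$,
\[
[T^r\otimes\Q_\ell]=\sum_i(-1)^i\big[\rH^i_c(X_{\bar k},\Q_\ell)^{(q^r)}\big].
\]
If $X$ is smooth and proper, then $T^r$ is a $\Q[G]$-module and $T^r\otimes\Q_\ell\simeq T^r_\ell(X)$.
\end{thm}
\begin{proof}
We may assume that $X$ is reduced. The right hand side is additive for a $G$-stable open subscheme and its complement. By noetherian induction it suffices to treat one nonempty $G$-stable open subscheme $Y$.

Intersecting the translates of a dense smooth affine open subscheme, we find such a $Y$ which is smooth and affine. The quotient $U=Y/G$ is reduced. If $\eta$ is a generic point of $Y$ with stabilizer $H$, then the local ring of $U$ at its image is the field $\kappa(\eta)^H$, over which $\kappa(\eta)$ is Galois. After shrinking $U$, we may therefore assume that $U$ is smooth and affine and that $\pi\colon Y\to U$ is finite \'etale. The first claim is now Corollary~\ref{cor:rational} for Example~\ref{ex:Artin}.

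If $X$ is smooth and proper, then $q^r$ occurs only in degree $2r$ by \cite[3.3.9]{Del80}. So the right hand side is the class of $T^r_\ell(X)$, and the multiplicities in $T^r$ are nonnegative.
\end{proof}

\subsection{Orders of vanishing in odd weight}
Let $K$ be a finitely generated field of transcendence degree $d\geq1$ over $k$, and let $F/K$ be a finite Galois extension with group $G$. Let $U$ be a connected smooth affine $k$-scheme with function field $K$, such that its normalization $\pi\colon Y\to U$ in $F$ is \'etale. Let $\sF$ be a polarized $B$-system of odd weight $2r-1$ on $U$. For an irreducible representation $\tau$ of $G$, seen as a $\Qb_\ell$-sheaf on $U$ for some $\ell\neq p$, we put
\[
L(\sF,\tau,s)=\prod_{x}\det\big(1-|\kappa(x)|^{-s}\,\Phi_x\mid\sF_{\ell,x}\otimes\tau\big)^{-1},
\]
where $x$ runs over the closed points of $U$. This is a rational function of $q^{-s}$ with coefficients in $\Qb$. We study it at
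\[
c=r+d-1,
\]
which is the central point if $d=1$.

\begin{rmk}\label{rmk:Euler}
The order at $s=c$ does not change when $U$ is shrunk. Indeed, on a subscheme of dimension less than $d$ the cohomology with compact supports has weights at most $2c-1$, by \cite[3.3.1]{Del80}. For $d=1$, the order is also that of the complete $L$-function. At a place $x$ outside $U$, the Frobenius eigenvalues on the inertia invariants have absolute value at most $|\kappa(x)|^{r-1/2}$ by \cite[1.8.1]{Del80}. So the Euler factor at $x$ is finite and nonzero at $s=r$.
\end{rmk}

\begin{prop}\label{prop:M}
There is a finitely generated $B\otimes\Q[G]$-module $M$ such that
\[
M\otimes\Q_\ell\simeq\rH^{2d-1}_c(Y_{\bar k},\pi^*\sF_\ell)^{(q^c)}
\]
for all $\ell\neq p$, and $\ord_{s=c}L(\sF,\tau,s)=\langle\tau,M\otimes\C\rangle$ for all irreducible $\tau$.
\end{prop}
\begin{proof}
By Remark~\ref{rmk:tensor}, the family $\sF\otimes\rR^0\pi$ is a polarized $B\otimes\Q[G]$-system. Its $\ell$-adic cohomology is $\rH^i_c(Y_{\bar k},\pi^*\sF_\ell)$. For $i\leq2d-2$ this group has weights at most $2c-1$. For $i=2d$ it is pure of weight $2c+1$, by Poincar\'e duality. So $q^c$ occurs only in degree $2d-1$. By Corollary~\ref{cor:rational}, the character of $\rH^{2d-1}_c(Y_{\bar k},\pi^*\sF_\ell)^{(q^c)}$ is that of a virtual module $M$ over $\Q$, independent of $\ell$. Its multiplicities are nonnegative, so $M$ is a module.

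The multiplicity sheaf of $\tau^\vee$ in $\pi_*\Qb_\ell$ is the sheaf attached to $\tau$. Hence Grothendieck's formula
\[
L(\sF,\tau,s)=\prod_i\det\big(1-q^{-s}\Phi\mid\rH^i_c(U_{\bar k},\sF_\ell\otimes\tau)\big)^{(-1)^{i+1}}
\]
shows that the order at $s=c$ is the multiplicity of $\tau^\vee$ in $M\otimes\C$. As $M$ is defined over $\Q$, this is also the multiplicity of $\tau$.
\end{proof}

\begin{cor}\label{cor:BB}
Let $X$ be a smooth projective geometrically connected variety over a global function field $K$, and let $\tau$ be an irreducible Artin representation of $K$. For every $r$, the Schur index $m(\tau)$ divides $\ord_{s=r}L(\rH^{2r-1}(X)\otimes\tau,s)$.
\end{cor}
\begin{proof}
Spread $X$ out over some $U$, and apply Proposition~\ref{prop:M} and Remark~\ref{rmk:Euler} to Example~\ref{ex:coh}. The multiplicity of $\tau$ in a $\Q[G]$-module is divisible by $m(\tau)$, see Lemma~\ref{lem:descent}.
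\end{proof}

\subsection{Abelian varieties}
We keep $K$, $d$, $F$ and $G$ as above, and let $A$ be an abelian variety over $K$. We choose $U$ so small that $A$, its endomorphisms and a polarization extend over $U$. Let $\sF$ be the system of Example~\ref{ex:AV}. The polarization identifies $\sF_\ell$ with the first cohomology of $A$, so that $L(A,\tau,s)=L(\sF,\tau,s)$ up to the factors discussed in Remark~\ref{rmk:Euler}. Here $c=d$, which is the point at which Tate \cite{Tat65} states the conjecture of Birch and Swinnerton-Dyer over $K$.

\begin{thm}\label{thm:AV}
There is a finitely generated $\End^0(A)\otimes\Q[G]$-module $M$, which has $A(F)\otimes\Q$ as a direct summand, such that for all irreducible representations $\tau$ of $G$
\[
\ord_{s=d}L(A,\tau,s)=\langle\tau,M\otimes\C\rangle .
\]
\end{thm}

\begin{cor}\label{cor:AV}
\begin{enumerate}[label=(\roman*)]
\item The Schur index $m(\tau)$ divides $\ord_{s=d}L(A,\tau,s)$.
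\item The difference $\ord_{s=d}L(A,\tau,s)-\langle\tau,A(F)\otimes\C\rangle$ is a nonnegative multiple of $m(\tau)$.
\item If $A$ is simple, then $\dim_\Q\End^0(A)$ divides $\ord_{s=d}L(A,s)$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i) and (ii), apply Lemma~\ref{lem:descent} to $M$ and to a complement of $A(F)\otimes\Q$ in $M$. For (iii), take $F=K$. The order is then $\dim_\Q M$, and $M$ is a vector space over the division algebra $\End^0(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AV}]
Put $\Lambda=\End^0(A)\otimes\Q[G]$ and take $M$ from Proposition~\ref{prop:M}. It remains to compare $M$ with $A(F)$, which is done by the usual descent argument. Fix $\ell\neq p$. The group $A^\vee(F)=A^\vee(Y)$ is finitely generated by the theorem of Lang and N\'eron, so the Kummer map
\[
A^\vee(F)\otimes\Q_\ell\to\rH^1(Y,\rV_\ell(A^\vee))
\]
is injective. The space $\rH^0(Y_{\bar k},\rV_\ell(A^\vee))$ has weight $-1$, so its Frobenius coinvariants vanish. Hence $A^\vee(F)\otimes\Q_\ell$ embeds in the Frobenius invariants of $\rH^1(Y_{\bar k},\rV_\ell(A^\vee))$. The latter group is Poincar\'e dual to $\rH^{2d-1}_c(Y_{\bar k},\pi^*\sF_\ell)(d)$. We obtain a $\Lambda$-linear surjection
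\[
M\otimes\Q_\ell\twoheadrightarrow\Hom(A^\vee(F),\Q)\otimes\Q_\ell .
\]

A $\Lambda$-module $V$ is determined by the dimensions of the spaces $eV$, where $e$ runs over the primitive central idempotents of $\Lambda$. So $\Hom(A^\vee(F),\Q)$ is isomorphic to a direct summand of $M$. By means of the polarization, this module is the dual of $A(F)\otimes\Q$, with $\Lambda$ acting through $*$. We have $e^*=e$ for all $e$, since otherwise $ee^*=0$, which contradicts positivity. Therefore $\Hom(A^\vee(F),\Q)\simeq A(F)\otimes\Q$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $G=C_7\rtimes C_9$ be nonabelian. A faithful irreducible representation $\tau$ of $G$ is induced from a character $\chi$ of order $21$ of the cyclic subgroup of index $3$, and $m(\tau)=3$, see \cite[\S3]{BD18}. Let $F/K$ be an extension of global function fields with group $G$, and let $K'/K$ be the cubic subextension. For every abelian variety $A/K$, the function
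\[
L(A/K',\chi,s)=L(A,\tau,s)
\]
has neither a simple nor a double zero at $s=1$. The class $[\tau]$ is ramified only above $7$. So this example rests on Proposition~\ref{prop:ell} if $p\neq7$, and on Proposition~\ref{prop:p} if $p=7$.
\end{ex}

\begin{ex}
Let $\tau$ be a faithful $2$-dimensional representation of the quaternion group of order $16$. Then $\Q(\tau)=\Q(\sqrt2)$, and $[\tau]$ is ramified exactly at the two real places. Thus $\tau$ plus its Galois conjugate is defined over every $\Q_\ell$, but not over $\Q$. In this case the finite places impose no condition, and Theorems~\ref{thmA} and~\ref{thmB} rest on Proposition~\ref{prop:real}.
\end{ex}

\begin{ex}
Let $p\geq5$, let $X$ be the smooth projective curve $y^2=x^p-x$ over $k=\F_{p^4}$, and let $G$ be its automorphism group. By \cite[\S4]{ESS23}, the group $G$ acts on $\rH^1$ through an absolutely irreducible representation $\tau$ with rational character, and $[\tau]$ is the quaternion class ramified at $p$ and $\infty$. Frobenius acts as the scalar $\alpha=p^2$. So $n(\tau,\alpha)=-1$ and $[\tau]=\beta(\alpha)\neq0$. This shows that the term $\beta(\alpha)$ in Theorem~\ref{thm:general} cannot be omitted.

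Now let $F=k(X)$ and $K=F^G$, and let $A$ be a constant elliptic curve with Frobenius $p^2$. Frobenius acts on $\rH^1(X)\otimes\rH^1(A)$ as the scalar $q$. Hence
\[
\ord_{s=1}L(A,\tau,s)=2=m(\tau),
\]
and the divisor in Corollary~\ref{cor:AV}(i) is attained.
\end{ex}

\appendix
\section{Semisimple algebras with a positive involution}\label{app}

The material of this appendix is standard. We include it in the form used above.

\subsection{Characters and Schur indices}
Let $B$ be a finite dimensional semisimple $\Q$-algebra. We denote by $\Irr(B)$ the set of characters $\psi\colon B\to\Qb$ of the simple $B\otimes\Qb$-modules $S_\psi$, and by $\Q(\psi)$ the field generated by the values of $\psi$. The character $\psi$ factors through one simple factor $B_\psi$ of $B$, and the action on $S_\psi$ identifies the centre of $B_\psi$ with $\Q(\psi)$. We write $e_\psi\in B\otimes\Q(\psi)$ for the central idempotent of $\psi$, and
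\[
[\psi]\in\Br(\Q(\psi))
\]
for the class of $B_\psi$. The index of this class is the \textbf{Schur index} $m(\psi)$.

\begin{lem}\label{lem:csa}
Let $C$ be a central simple algebra of degree $\delta$ over a field $L$. If $C$ has a module of dimension $n\delta$ over $L$, then $n[C]=0$ in $\Br(L)$.
\end{lem}
\begin{proof}
Write $C=\rM_t(\Delta)$ with $\Delta$ a division algebra of degree $m$. The simple $C$-module has dimension $tm^2=m\delta$. So $m$ divides $n$, and $m$ kills $[C]$.
\end{proof}

\begin{lem}\label{lem:descent}
A sum $\sum_\psi n_\psi\psi$ with $n_\psi\in\Z$ is the character of a virtual $B$-module if and only if $n_\psi$ is constant on Galois orbits and divisible by $m(\psi)$. The last condition is equivalent to $n_\psi[\psi]=0$.
\end{lem}
\begin{proof}
By the dimension count in Lemma~\ref{lem:csa}, the character of the simple $B_\psi$-module is $m(\psi)$ times the sum of the conjugates of $\psi$. Over a number field, the index of a Brauer class equals its order.
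\end{proof}

\subsection{The sign of a real character}
Let now $*$ be a positive involution on $B$. We call a bilinear form on a $B$-module \textbf{invariant} if $b^*$ is adjoint to $b$ for all $b\in B$. Let $\psi\in\Irr(B)$ have real values. Put $\varepsilon=1$ if $B_\psi\otimes_{\Q(\psi)}\R$ is a matrix algebra over $\R$, and $\varepsilon=-1$ if it is a matrix algebra over the quaternions $\mathbb H$.

\begin{lem}\label{lem:form}
The module $S_\psi$ carries a perfect invariant form $(\ ,\ )$. It is unique up to a scalar, and it is $\varepsilon$-symmetric.
\end{lem}
\begin{proof}
By Schur's lemma, the invariant forms on $S_\psi$ make up a space of dimension at most $1$, and the nonzero ones are perfect. This space is defined by linear equations, so we may extend scalars to $\C$. The algebra with involution $B\otimes\R$ is isomorphic to a product of matrix algebras over $\R$, $\C$ and $\mathbb H$, each with conjugate transposition, see \cite[\S2]{Kot92}. The character $\psi$ belongs to the factor $B_\psi\otimes_{\Q(\psi)}\R$.

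If this factor is $\rM_t(\R)$, take the standard symmetric form on $\C^t$. If it is $\rM_t(\mathbb H)$, note that quaternion conjugation on $\mathbb H\otimes\C=\rM_2(\C)$ is the adjoint for the determinant form on $\C^2$. The tensor product of the two forms is an invariant alternating form on $\C^t\otimes\C^2$.
\end{proof}

\begin{lem}\label{lem:sign}
Let $L$ be a field containing $\Qb$, and let $V$ be a finitely generated $B\otimes L$-module with a perfect invariant $\eta$-symmetric pairing $\langle\ ,\ \rangle$, with values in a line. Then $\Hom_{B\otimes\Qb}(S_\psi,V)$ carries a perfect $\varepsilon\eta$-symmetric pairing with values in the same line. The construction is functorial for isomorphisms, and thus applies to lisse sheaves.
\end{lem}
\begin{proof}
For $f,g\colon S_\psi\to V$, the form $\langle f(x),g(y)\rangle$ is invariant. By Lemma~\ref{lem:form} there is a unique element $\{f,g\}$ of the line such that
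\[
\langle f(x),g(y)\rangle=(x,y)\cdot\{f,g\}\qquad\text{for all }x,y\in S_\psi .
\]
Exchanging the arguments gives $\{g,f\}=\varepsilon\eta\{f,g\}$. The primitive central idempotent $e_\psi^*$ of $B\otimes\Qb$ acts as the identity on $S_\psi$, so it equals $e_\psi$. Therefore $\langle\ ,\ \rangle$ is perfect on
\[
e_\psi V=S_\psi\otimes_{\Qb}\Hom_{B\otimes\Qb}(S_\psi,V).
\]
On this space it is the tensor product of $(\ ,\ )$ and $\{\ ,\ \}$. So $\{\ ,\ \}$ is perfect.
\end{proof}

\end{document}
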